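\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Simple critical points]{Simple critical points of modular parametrizations}
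\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The modular parametrization $X_0(N)\to E$ of an elliptic curve over $\Q$ has $2g-2$ critical points, counted with multiplicity, where $g$ is the genus of $X_0(N)$. We prove that $(1-o(1))(2g-2)$ of them are simple for almost all elliptic curves ordered by height, and for every quadratic twist of a fixed curve by a large prime. The same holds for the zeros of almost all weight two newforms of large prime level. The results are unconditional. The proof combines the linear relations among the Hecke translates of a newform with an interpolation theorem for linear subspaces of codimension two.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the points at which the modular parametrization of an elliptic curve ramifies. These points bound the analytic rank of the curve and give a construction of rational points on it (see \cite{MS}), and they have been computed in many examples (see \cite{De}, \cite{Ch}, \cite{Wg}). Let $E/\Q$ be an elliptic curve of conductor $N$, let $f$ be its newform, and let $\phi\colon X_0(N)\to E$ be a modular parametrization \cite{BCDT}. An invariant differential on $E$ pulls back to a nonzero multiple of $f(z)\,dz$. Hence the ramification divisor of $\phi$ is the divisor of $f(z)\,dz$, and it has degree $2g(N)-2$, where $g(N)$ is the genus of $X_0(N)$. We count the simple critical points,
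\begin{equation}\label{Sdef}
 S(E)=S(f):=\#\{z\in X_0(N): f(z)\,dz \text{ has a simple zero at } z\}.
\end{equation}
These are the points where the ramification index of $\phi$ equals $2$. Computations suggest that nearly all critical points are simple, and we prove this in two families.

Let $\E(H)$ be the set of curves $y^2=x^3+Ax+B$, where $A,B\in\Z$, $4A^3+27B^2\ne0$, no prime $p$ satisfies both $p^4\mid A$ and $p^6\mid B$, and $\max(4|A|^3,27B^2)\le H$. For a squarefree integer $D$, let $E^{(D)}$ be the quadratic twist of $E$ by $D$.

\begin{theorem}\label{main}
Let $\e>0$. The inequality
\begin{equation}\label{mainineq}
 S(E)\ge(1-\e)(2g(N)-2)
\end{equation}
holds in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item It holds for all but $o(\#\E(H))$ of the curves $E\in\E(H)$, as $H\to\infty$.
\item Fix an elliptic curve $E_0/\Q$ and a number $K>0$. It holds for $E=E_0^{(D)}$, for all but finitely many squarefree integers $D$ with $\sum_{p\mid D}1/p\le K$.
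\end{enumerate}
\end{theorem}

In particular, the proportion of simple critical points of $E_0^{(p)}$ tends to $1$ as $p\to\infty$ through all primes. To our knowledge, it was not previously known in any infinite family of elliptic curves that a positive proportion of the critical points are simple, or even distinct.

\begin{remark}
We do not prove \eqref{mainineq} for every curve of large conductor, and we obtain no rate of convergence. Theorem \ref{criterion} below gives a criterion which applies to an individual newform. The two families are used only to verify its hypothesis.
\end{remark}

The auxiliary function in the proof comes from the following statement, in which the constant does not depend on the dimension.

\begin{theorem}\label{interp}
For every $\e\in(0,1)$ there is $C_0(\e)$ with the following property. If $m\ge3$ and $\nu\ge C_0(\e)m$, then for any $\nu$ linear subspaces of codimension two in $\C^m$ there is a nonzero homogeneous polynomial of degree at most $\e\nu$ which vanishes on all of them.
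\end{theorem}

Counting linear conditions gives a polynomial of degree about $m\sqrt\nu$, which is $o(\nu)$ only if $\nu/m^2\to\infty$. That is far from enough here, since in our application $\nu/m\ll\log\log m$.

The method does not require $f$ to have rational coefficients, and it has the following further consequence.

\begin{corollary}\label{cor}
Let $\e>0$. As $N\to\infty$ through the primes, all but $o(N)$ of the newforms $f\in S_2(\Gamma_0(N))$ satisfy $S(f)\ge(1-\e)(2g(N)-2)$.
\end{corollary}

\subsection{Sketch of the proof.}
A multiple zero of $f$ is a common zero of $f$ and $f'$. Let $Q$ be squarefree and coprime to $N$, and consider the translates
\[
 f\Big(\frac{uz+b}{v}\Big),\qquad uv\mid Q,\quad 0\le b<v.
\]
There are $\nu=\prod_{p\mid Q}(p+2)$ of them, and each has the same density of multiple zeros as $f$. Because $f$ is a Hecke eigenform, they span a space of dimension at most $r=\prod_{p\mid Q}(p+1)$. Since $\sum 1/p$ diverges, $\nu/r$ can be made as large as we wish.

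Take a basis $h=(h_1,\dots,h_r)$ of this space. A given translate has a multiple zero at $z$ exactly when $(h(z),h'(z))$ lies on a certain subspace of codimension two in $\C^{2r}$. Theorem \ref{interp} gives a polynomial $P$ of degree at most $\e\nu$ which vanishes on all $\nu$ subspaces, and $P$ can be chosen so that $F=P(h,h')$ is a modular form of weight at most $4\e\nu$. If $F\ne0$, the valence formula bounds its number of zeros. Each multiple zero of $f$ accounts for about $\nu$ of these, so the proportion of multiple zeros is $O(\e)$.

Two points need care. First, several linearly dependent translates may have a multiple zero at the same point, and then their contributions to the order of $F$ need not add. Lemma \ref{average} shows that at most half of the total is lost. Second, we must prove that $F\ne0$. In case (i) we vary one Euler factor at a time. In case (ii) we expand at many cusps, where the Fourier coefficients are multiplied by independent Kloosterman sums.

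\subsection{Earlier work on critical points and simple zeros.}
In 1974, Mazur and Swinnerton-Dyer \cite{MS} showed that the analytic rank of $E$ is at most the number of critical points of odd order on the imaginary axis. Delaunay \cite{De} studied the full set of critical points numerically. Chen \cite{Ch} computed the polynomial whose roots are their $j$-invariants, and asked whether it is always a product of Hilbert class polynomials and one irreducible polynomial. A positive answer would imply that every critical point other than a cusp or a CM point is simple. We do not address irreducibility.

The ramification at the cusps is completely understood. Brunault \cite{Br} proved that there is none when $E$ is semistable, and Corbett and Saha \cite{CS} proved his conjecture that the ramification index at a cusp always divides $24$. The cusps account for only $O(N^{1/2+\e})$ critical points. For forms of large weight, the location of the zeros has been studied by Rudnick \cite{Ru} and by Ghosh and Sarnak \cite{GS}.

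The corresponding question for $\zeta(s)$ is classical. Conrey, Ghosh and Gonek \cite{CGG} detected simple zeros by summing $\zeta'(\rho)$, multiplied by an auxiliary function, over the zeros $\rho$. Bui and Heath-Brown \cite{BHB} showed that this gives the proportion $19/27$ on the Riemann Hypothesis. The Hecke relations are what allow us to reach the proportion $1$ in the present setting.

The principle that linear relations among functions limit their multiple zeros is familiar from the Wronskian inequalities of Voloch \cite{Vo} and of Brownawell and Masser \cite{BM}. Our polynomial $P$ plays the role of a symmetric differential for a hyperplane arrangement, as studied by Darondeau and Rousseau \cite{DR}. Hypersurfaces through general linear subspaces are studied in \cite{DHST} and \cite{Ku}. The use of $L^2$ estimates to construct hypersurfaces of small degree is due to Bombieri \cite{Bo} and Waldschmidt \cite{Wa}.

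\section{Conventions, Notation, and Preliminary Facts}

The letters $p$ and $\ell$ denote primes. We write $e(x)=e^{2\pi ix}$, $q^\xi=e(\xi z)$ and $\theta=q\,d/dq$. A congruence modulo $q^X$ is an equality of all terms with exponent less than $X$. Newforms have weight two and trivial character. For a real matrix $\gamma=\sm abcd$ of positive determinant we put
\[
 (F|_k\gamma)(z)=(\det\gamma)^{k/2}(cz+d)^{-k}F(\gamma z),
\]
and we omit $k$ when $k=2$. Throughout, $Q>1$ is squarefree and
\begin{equation}\label{nur}
 \nu=\nu(Q)=\prod_{p\mid Q}(p+2),\qquad r=r(Q)=\prod_{p\mid Q}(p+1).
\end{equation}

\subsection{The modular curve}
Let $Y_0(N)=\Gamma_0(N)\backslash\HH$, let $\psi(N)\ge N$ be the index of $\Gamma_0(N)$ in $\SL_2(\Z)$, and let $w(z)$ be the order of the stabilizer of $z$ in $\Gamma_0(N)/\{\pm1\}$. For $z\in\HH$, $\ord_z$ is the order of vanishing of a function on $\HH$. A nonzero modular form $F$ of even weight $k$ on $\Gamma_0(N)$ satisfies the valence formula
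\begin{equation}\label{valence}
 \sum_{z\in Y_0(N)}\frac{\ord_zF}{w(z)}+\sum_{\text{cusps }\mathfrak a}\ord_{\mathfrak a}F=\frac{k\psi(N)}{12}.
\end{equation}
There are $O(N^{2/3})$ cusps and elliptic points, and so
\begin{equation}\label{genus}
 2g(N)-2=\psi(N)/6+O(N^{2/3}).
\end{equation}
We measure the multiple zeros of a newform $f$ by
\[
 \M(f)=\sum_{z\in Y_0(N)}\frac{\mu(z)}{w(z)},\qquad \mu(z)=\max(\ord_zf-1,0).
\]
If $f$ belongs to an elliptic curve, then $\ord_{\mathfrak a}f\le24$ at every cusp, by \cite[Theorem 1.1]{CS}. If $N$ is prime, then $\ord_{\mathfrak a}f=1$ at both cusps, by the Fricke involution. The number $\ord_zf-2\mu(z)$ is $1$ at a simple zero and at most $0$ elsewhere. In both cases, \eqref{valence} and \eqref{genus} therefore give
\begin{equation}\label{SM}
 S(f)\ge 2g(N)-2-2\M(f)+O(N^{2/3}).
\end{equation}

\subsection{Lattices}\label{lattices}
For a lattice $L\subset\C$, let $\B(L)$ be the set of sublattices whose index divides $Q$. A lattice $M\in\B(L)$ is determined by its components $M+pL$ for $p\mid Q$. Each component is either $L$ or one of the $p+1$ sublattices of index $p$, and the components can be chosen independently. Thus $\#\B(L)=\nu$. Given a sublattice $K_p\subset L$ of index $p$ for each $p\mid Q$, we call the set
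\begin{equation}\label{admissible}
 I=\{M\in\B(L): M+pL\ne K_p\text{ for all }p\mid Q\}
\end{equation}
\emph{admissible}. It has $r$ elements.

The points of $Y_0(N)$ are the homothety classes of pairs of lattices $(L,L')$ with $L'\subset L$ and $L/L'$ cyclic of order $N$. The point $z$ corresponds to $L_z=\Z z+\Z$ and $L_z'=\Z Nz+\Z$, and this pair has $2w(z)$ automorphisms.

Suppose that $(Q,N)=1$. Then each $M\in\B(L)$ gives a new pair $(M,M\cap L')$. Conversely, given a pair $(M,M')$ and a lattice $L$ with $M\in\B(L)$, there is exactly one pair $(L,L')$ with $M\cap L'=M'$, namely the one with $L'=M'+NL$. We usually omit the second lattice from the notation.

The elements of $\B(L_z)$ are the lattices $M=\Z(uz+b)+\Z v$ with $u,v\ge1$, $uv\mid Q$ and $0\le b<v$. This identifies the sets $\B(L_z)$ for different $z$. The lattice $M$ corresponds to the point $(uz+b)/v$ of $Y_0(N)$, and we put
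\[
 f_M=f\big|\sm ub0v .
\]
If $\gamma\in\Gamma_0(N)\cap\Gamma(Q)$, then $\sm ub0v\gamma\sm ub0v^{-1}\in\Gamma_0(N)$. Hence $f_M$ is a cusp form on $\Gamma_0(N)\cap\Gamma(Q)$.

\subsection{Covariant polynomials}
Let $J$ be the set of triples $j=(u,v,c)$ with $u,v\ge1$, $uv\mid Q$ and $c\in(\Z/v\Z)^\times$. Then $\#J=r$. To a sequence $a(n)$ we attach the vector $h=(h_j)_{j\in J}$ of formal series
\begin{equation}\label{hdef}
 h_j=\sum_{\substack{n\ge1\\ n\equiv c\ (\mathrm{mod}\ v)}}a(n)q^{un/v}.
\end{equation}
Each exponent $un/v$ here is in lowest terms and lies in $Q^{-1}\Z$.

Let $x=(x_j)_{j\in J}$ and $y=(y_j)_{j\in J}$. We call a polynomial $P(x,y)$ \emph{covariant} if it is homogeneous in $x$ and in $y$, of degrees $d_1$ and $d_2$ say, and $P(x,y+tx)=P(x,y)$ for all $t\in\C$. For a holomorphic function $G$ on $\HH$ and $\gamma=\sm abcd\in\SL_2(\R)$, we have
\[
 \theta(G|\gamma)=(\theta G)|_4\gamma-\frac{c}{\pi i(cz+d)}\,G|\gamma .
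\]
Hence, if $P$ is covariant and $G=(G_j)_{j\in J}$ is a vector of holomorphic functions, then
\begin{equation}\label{covariance}
 P\big(G|\gamma,\theta(G|\gamma)\big)=P(G,\theta G)\big|_{2d_1+4d_2}\gamma .
\end{equation}

We say that a newform $f=\sum a(n)q^n$ of level $N$ is \emph{$Q$-free} if $(Q,N)=1$ and $P(h,\theta h)\ne0$ for every nonzero covariant polynomial $P$ of total degree at most $\nu$.

\section{Lemmas}

The first two lemmas are quoted. The first is Bombieri's form \cite{Bo} of H\"ormander's existence theorem; see \cite[Theorem 4.4.4]{Ho}.

\begin{lemma}\label{bombieri}
Let $\Psi$ be plurisubharmonic on $\C^m$, and suppose that $e^{-\Psi}$ is integrable near some point. Then there is an entire function $F\not\equiv0$ such that
\[
 \int_{\C^m}|F(x)|^2e^{-\Psi(x)}(1+|x|^2)^{-3m}\,dx<\infty,
\]
where $dx$ is Lebesgue measure.
\end{lemma}

For $a\in\F_p^\times$, let $\Kl(a)=p^{-1/2}\sum_{x\in\F_p^\times}e((ax+\bar x)/p)$, which lies in $[-2,2]$. The next lemma follows from the evaluation of all mixed moments of these sums by Fouvry, Ganguly, Kowalski and Michel \cite[Proposition 3.2]{FGKM}, which rests on work of Katz.

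\begin{lemma}\label{kloosterman}
Fix distinct positive integers $b_1,\dots,b_s$. As $p\to\infty$, the vectors
\[
 \big(\Kl(b_1a),\dots,\Kl(b_sa)\big),\qquad a\in\F_p^\times,
\]
become equidistributed in $[-2,2]^s$ for the product of the Sato--Tate measures.
\end{lemma}

We next record the linear relations among the translates of $f$.

\begin{lemma}\label{span}
Let $f$ be $Q$-free, and let $U$ be the span of the functions $f_M$. Then $(h_j)_{j\in J}$ is a basis of $U$, and so is $(f_M)_{M\in I}$ for every admissible set $I$.
\end{lemma}

\begin{proof}
Write $L=L_z$. Let $p\mid Q$ and let $M_0\in\B(L)$ have index prime to $p$. Applying the matrix of $M_0$ to the equation $T_pf=a(p)f$ gives
\[
 \sum_{M\subset M_0,\ [M_0:M]=p}f_M=a(p)f_{M_0}.
\]
The $p+2$ lattices in this identity have the same components at the primes other than $p$, and every component at $p$ occurs once. Let $I$ be as in \eqref{admissible}. We can solve the identity for the term whose component at $p$ is $K_p$. By induction on the number of primes $p$ with $M+pL=K_p$, every $f_M$ lies in the span of those indexed by $I$. In particular $\dim U\le r$.

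For $j=(u,v,c)$ we have
\begin{equation}\label{hsum}
 h_j(z)=\frac1v\sum_{0\le b<v}e\Big(-\frac{bc}v\Big)f\Big(\frac{uz+b}v\Big)\in U.
\end{equation}
Linear forms in $x$ are covariant, so the $r$ functions $h_j$ are linearly independent. Hence $\dim U=r$, and both assertions follow.
\end{proof}

The next lemma shows that admissible sets capture at least half of the multiple zeros on average. The idea is to orient the edges of the $p$-isogeny trees.

\begin{lemma}\label{average}
Let $(Q,N)=1$, and let $\mu\ge0$ be a finitely supported function on $Y_0(N)$. Put $\mu^*(L)=\max_I\sum_{M\in I}\mu(M)$, where $I$ runs over the admissible subsets of $\B(L)$. Then
\[
 \sum_{L\in Y_0(N)}\frac{\mu^*(L)}{w(L)}\ge\frac\nu2\sum_{M\in Y_0(N)}\frac{\mu(M)}{w(M)}.
\]
\end{lemma}

\begin{proof}
For each $p\mid Q$, fix an extension $|\cdot|_p$ of the $p$-adic absolute value to $\C$. On a lattice $L$ it attains its maximum $\|L\|_p$ at one of the two elements of any basis. Define
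\[
 L^{(p)}=\{\omega\in L:|\omega|_p<\|L\|_p\}.
\]
This is a proper subgroup of $L$ containing $pL$, and $(\alpha L)^{(p)}=\alpha L^{(p)}$ for $\alpha\in\C^\times$. For $M\in\B(L)$, call $p$ \emph{bad} for $(L,M)$ if $p\mid[L:M]$ and $M+pL\ne L^{(p)}$. Put
\[
 \Phi(L,M)=\prod_{p\text{ bad for }(L,M)}\Big(1-\frac1p\Big).
\]

Choose the lattices $K_p$ in \eqref{admissible} independently, each uniformly among the sublattices of index $p$ other than $L^{(p)}$. There are at least $p$ choices for $K_p$, and $K_p=M+pL$ is possible only if $p$ is bad. So $M\in I$ with probability at least $\Phi(L,M)$, and
\[
 \mu^*(L)\ge\sum_{M\in\B(L)}\Phi(L,M)\mu(M).
\]
Moreover
\begin{equation}\label{swap}
 \sum_{L\in Y_0(N)}\frac1{w(L)}\sum_{M\in\B(L)}\Phi(L,M)\mu(M)
 =\sum_{M\in Y_0(N)}\frac{\mu(M)}{w(M)}\sum_{L:\,M\in\B(L)}\Phi(L,M),
\end{equation}
where the inner sums are over lattices, not homothety classes. Indeed, by Section \ref{lattices} and the orbit--stabilizer formula, both sides equal the sum of $2\Phi(L,M)\mu(M)/\#\mathrm{Aut}(L,L',M)$ over the homothety classes of triples $(L,L',M)$.

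Now fix $M$, and suppose that $p$ is bad for $(L,M)$. If $M\subset L^{(p)}$, then $M+pL\subset L^{(p)}\subsetneq L$, which forces $M+pL=L^{(p)}$. This is excluded, so $\|M\|_p=\|L\|_p$. It follows that $M\cap pL\subset M^{(p)}\subsetneq M$. Since $[M:M\cap pL]=[M+pL:pL]=p$, we get $M\cap pL=M^{(p)}$, that is,
\[
 L\cap p^{-1}M=p^{-1}M^{(p)}.
\]
The lattices $L$ with $M\in\B(L)$ are parametrized by the lattices $L\cap p^{-1}M$ for $p\mid Q$, and each of these has $p+2$ possible values. We have shown that $p$ can be bad for at most one of these values. Hence the last sum in \eqref{swap} is at least
\[
 \prod_{p\mid Q}\Big(p+2-\frac1p\Big)\ge\nu\Big(1-\sum_{n\ge2}\frac1{n(n+2)}\Big)=\frac{7\nu}{12}.\qedhere
\]
\end{proof}

Call a sequence $a(n)$ \emph{$(Q,X)$-independent} if no nonzero polynomial $P$ of degree at most $\nu$ satisfies $P(h,\theta h)\equiv0\pmod{q^X}$. This property depends only on the $a(n)$ with $n<QX$. If the coefficients of a newform of level prime to $Q$ have this property, then the form is $Q$-free.

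\begin{lemma}\label{random}
Let $a(n)$ be a random multiplicative sequence of integers. Assume that the local sequences $(a(p^i))_{i\ge1}$ are independent, that each has finitely many possible values, and that
\[
 \kappa_p:=\max_t\ \mathbb P(a(p)=t)\to0\qquad(p\to\infty).
\]
Then, for each $Q$, the probability that $a$ is $(Q,X)$-independent tends to $1$ as $X\to\infty$.
\end{lemma}

\begin{proof}
The polynomials of degree at most $\nu$ with $P(h,\theta h)\equiv0\pmod{q^X}$ form a finite-dimensional space which decreases with $X$. So it suffices to prove that the $2r$ series $h_j,\theta h_j$ are almost surely algebraically independent over $\C$.

These series have rational coefficients. If they satisfy a relation, they satisfy one over $\Q$. For a relation $P$ of least degree, the series
\begin{equation}\label{partials}
 A_j=\frac{\partial P}{\partial x_j}(h,\theta h),\qquad B_j=\frac{\partial P}{\partial y_j}(h,\theta h)
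\end{equation}
are not all zero. As $\Q[x,y]$ is countable, we may fix $P$ and show that the following event $\mathcal Z$ has probability zero: $P(h,\theta h)=0$, and the series \eqref{partials} are not all zero.

Suppose that $\mathcal Z$ occurs. Among the indices with $(A_j,B_j)\ne(0,0)$, choose $j=(u,v,c)$ with $\sigma=u/v$ minimal. Choose an exponent $\xi$ such that the coefficients $\alpha,\beta$ of $q^\xi$ in $A_j,B_j$ are not both zero. Let $\ell\equiv c\pmod v$ be a large prime, and let $a^*$ be a multiplicative sequence with the same local sequences as $a$ at all primes other than $\ell$. Put $s=a^*(\ell)-a(\ell)$. The series $h^*$ attached to $a^*$ satisfy $h^*\equiv h+sk\pmod{q^{\ell^2/Q}}$, where for $j'=(u',v',c')$
\[
 k_{j'}=\sum_{\substack{n\ge1\\ \ell n\equiv c'\ (\mathrm{mod}\ v')}}a(n)q^{\ell u'n/v'}.
\]
For large $\ell$ we have $\sigma\ell+\xi<\ell^2/Q$. The coefficient of $q^{\sigma\ell+\xi}$ in $P(h^*,\theta h^*)$ is then a polynomial in $s$ of degree at most $\deg P$. Its linear coefficient is the coefficient of $q^{\sigma\ell+\xi}$ in
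\[
 \sum_{j'\in J}\big(A_{j'}k_{j'}+B_{j'}\theta k_{j'}\big).
\]
Consider a term $(j',n)$ with $(A_{j'},B_{j'})\ne(0,0)$. If $u'n/v'>\sigma$, then $u'n/v'\ge\sigma+1/Q$, and the term does not contribute once $\ell>Q\xi$. Otherwise the minimality of $\sigma$ gives $n=1$ and $(u',v')=(u,v)$, and then $c'\equiv\ell\equiv c\pmod v$. So the linear coefficient is $\alpha+\sigma\ell\beta$, which is nonzero for large $\ell$.

Let $\mathcal Z_\ell$ be the event that $P(h,\theta h)=0$ and that $a^*(\ell)$ takes at most $\deg P$ values among the sequences $a^*$ as above with $P(h^*,\theta h^*)=0$. Conditioning on the primes other than $\ell$ gives $\mathbb P(\mathcal Z_\ell)\le\kappa_\ell\deg P$, which tends to $0$. We have shown that if $\mathcal Z$ occurs, then $\mathcal Z_\ell$ occurs for all large primes $\ell$ in some reduced class modulo $Q$. Each class contains infinitely many primes, so Fatou's lemma gives $\mathbb P(\mathcal Z)=0$.
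\end{proof}

Our last lemma expands a quadratic twist at other cusps. Let $\chi$ be the Legendre symbol modulo $p$. For $G=\sum c(m)q^m$, put $G_\chi=\sum\chi(m)c(m)q^m$.

\begin{lemma}\label{twist}
Let $R\ge1$, $p\nmid2R$ and $s\in\F_p^\times$. There are $\gamma\in\SL_2(\R)$ and $\eta\in\C^\times$ such that every $G=\sum c(m)q^m\in S_2(\Gamma_1(R))$ satisfies
\[
 G_\chi|\gamma\equiv\eta\sum_{1\le m<p}c(m)\Kl(m^2s^2)q^m\pmod{q^p}.
\]
\end{lemma}

\begin{proof}
Write $T(t)=\sm1t01$, and let $\tau$ be the Gauss sum of $\chi$. Then
\[
 \tau G_\chi=\sum_{x\ (\mathrm{mod}\ p)}\chi(x)\,G|T(x/p).
\]
Choose an integer $b$ divisible by $R$ with $4bs\equiv1\pmod p$, and put $\gamma_0=\sm10{pb}1$. If $p\mid1+bx$, then
\[
 T(x/p)\gamma_0=\begin{pmatrix}(1+bx)/p&x\\ b&p\end{pmatrix}\begin{pmatrix}p&0\\0&1/p\end{pmatrix}.
\]
The first factor lies in $\Gamma_0(R)$ and so preserves $S_2(\Gamma_1(R))$. Hence $G|T(x/p)\gamma_0\equiv0\pmod{q^{p^2}}$.

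For every other $x$, choose an integer $y$ with $y(1+bx)\equiv x\pmod p$. Then
\[
 T(x/p)\gamma_0T(-y/p)=\begin{pmatrix}1+bx&(x-y(1+bx))/p\\ pb&1-by\end{pmatrix}\in\Gamma_1(R).
\]
Here $y$ runs over the classes with $by\not\equiv1$, and $\chi(x)=\chi(y(1-by))$. So for $1\le m<p$ the coefficient of $q^m$ in $\tau G_\chi|\gamma_0$ is $c(m)$ times
\[
 \sum_{y\ (\mathrm{mod}\ p)}\chi(y(1-by))e\Big(\frac{my}p\Big)
 =\chi(-s)e\Big(\frac{2ms}p\Big)\sum_{t\ (\mathrm{mod}\ p)}\chi(t^2-1)e\Big(\frac{2mst}p\Big),
\]
where we substituted $y=2s(1+t)$. The congruence $x+\bar x\equiv2t$ has $1+\chi(t^2-1)$ solutions, so the last sum equals $\sqrt p\,\Kl(m^2s^2)$. Take $\gamma=\gamma_0T(-2s/p)$ and $\eta=\chi(-s)\sqrt p/\tau$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first bound the multiple zeros of an individual newform, using Theorem \ref{interp}.

\begin{theorem}\label{criterion}
Let $\e\in(0,1)$. If a newform $f$ of level $N$ is $Q$-free for some $Q$ with $\nu/r\ge2C_0(\e)$, then $\M(f)\le\e\psi(N)$.
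\end{theorem}

\begin{proof}
By Lemma \ref{span}, we have $f_M=\lambda_M(h)$ for nonzero linear forms $\lambda_M$ on $\C^r$. The $\nu$ subspaces
\[
 \Lambda_M=\{(x,y)\in\C^{2r}:\lambda_M(x)=\lambda_M(y)=0\}
\]
have codimension two. By Theorem \ref{interp}, a nonzero polynomial of degree at most $\e\nu$ vanishes on all of them. Each $\Lambda_M$ is stable under scaling $x$ and $y$ separately, so we may take the polynomial to be homogeneous in $x$ and in $y$. Among such polynomials choose $P$ of least degree in $y$.

Each $\Lambda_M$ is also stable under $(x,y)\mapsto(x,y+tx)$. Hence $\sum_jx_j\,\partial P/\partial y_j$ vanishes on every $\Lambda_M$, and by minimality it is zero. Thus $P$ is covariant. Put
\[
 F=P(h,\theta h).
\]
Since $f$ is $Q$-free, $F\ne0$. By \eqref{covariance}, $F$ is a modular form on $\Gamma'=\Gamma_0(N)\cap\Gamma(Q)$, holomorphic at the cusps, of even weight $k\le4\e\nu$.

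Let $z\in\HH$ and let $I\subset\B(L_z)$ be admissible. By Lemma \ref{span}, the forms $\lambda_M(x),\lambda_M(y)$ with $M\in I$ are coordinates on $\C^{2r}$. Write $P$ in these coordinates. Since $P$ vanishes on $\Lambda_M$, each monomial of $P$ contains $\lambda_M(x)$ or $\lambda_M(y)$, and this holds for every $M\in I$. Both $\lambda_M(h)=f_M$ and $\lambda_M(\theta h)=\theta f_M$ vanish at $z$ to order at least $\mu(M)$. Therefore $\ord_zF\ge\sum_{M\in I}\mu(M)$, and so
\[
 \ord_zF\ge\mu^*(L_z).
\]

The right-hand side is invariant under $\Gamma_0(N)$. Apply \eqref{valence} to the product of the forms $F|_k\gamma$ over $\gamma\in\Gamma'\backslash\Gamma_0(N)$, and divide by the number of factors. With Lemma \ref{average}, this gives
\[
 \frac\nu2\M(f)\le\sum_{L\in Y_0(N)}\frac{\mu^*(L)}{w(L)}\le\frac{k\psi(N)}{12}\le\frac{\e\nu\psi(N)}3.\qedhere
\]
\end{proof}

The hypothesis is supplied by the next two theorems, which are proved in Sections \ref{secheight} and \ref{sectwist}.

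\begin{theorem}\label{height}
Let $C>0$. For all but $o(\#\E(H))$ of the curves $E\in\E(H)$, the newform of $E$ is $Q$-free for some $Q$ with $\nu/r\ge C$.
\end{theorem}

\begin{theorem}\label{twists}
Fix $E_0$, $K$ and $C>0$. For all but finitely many squarefree $D$ with $\sum_{p\mid D}1/p\le K$, the newform of $E_0^{(D)}$ is $Q$-free for some $Q$ with $\nu/r\ge C$.
\end{theorem}

To deduce Theorem \ref{main}, we may assume $\e<1$, and we take $C=2C_0(\e/13)$. Outside the stated exceptions, Theorem \ref{criterion} gives $\M(f)\le\e\psi(N)/13$. By \eqref{genus} and \eqref{SM}, the inequality \eqref{mainineq} follows once $N$ is large in terms of $\e$. By Shafarevich's theorem only finitely many elliptic curves over $\Q$ have bounded conductor, and this completes the proof. \qed

\section{Proof of Theorem \ref{interp}: The auxiliary polynomial}

We first treat random subspaces. Put $\delta=\e/4$. Let $\pi_1,\dots,\pi_\nu\colon\C^m\to\C^2$ be linear maps whose matrix entries are independent standard complex Gaussians. Almost surely each has rank two. For $\xi,\eta\in\C^2$ define
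\[
 V(\xi,\eta)=\frac{|\xi_1\eta_2-\xi_2\eta_1|^2}{|\xi|^4}\quad(\xi\ne0),\qquad V(0,\eta)=0.
\]
We claim that if $\nu/m$ is large in terms of $\delta$, then with probability at least $1/2$
\begin{equation}\label{levi}
 \sum_{i=1}^\nu V(\pi_ix,\pi_iy)\ge(1-\delta)\nu\quad\text{for all orthonormal }x,y\in\C^m.
\end{equation}

The proof is a standard net argument. For fixed orthonormal $x,y$, the vectors $\pi_ix,\pi_iy$ are independent standard Gaussian vectors in $\C^2$. For such vectors $\xi,\eta$ we have
\[
 \mathbb E\,V(\xi,\eta)=\mathbb E\,|\xi|^{-2}=\int_0^\infty t^{-1}\cdot te^{-t}\,dt=1.
\]
Choose a compactly supported Lipschitz function $V_0$ with $0\le V_0\le V$ and $\mathbb E\,V_0\ge1-\delta/3$. Let $B=B(\delta)$ bound both $V_0$ and its Lipschitz constant, and put
\[
 Z(x,y)=\frac1\nu\sum_{i=1}^\nu V_0(\pi_ix,\pi_iy).
\]

For a unit vector $x$, the sum $\sum_i|\pi_ix|^2$ consists of $2\nu$ independent exponential variables of mean $1$. It therefore exceeds $25\nu$ with probability at most $4^\nu e^{-25\nu/2}$. The unit sphere has a $\frac12$-net of at most $25^m\le25^\nu$ points. Hence, with probability at least $3/4$, we have $\sum_i|\pi_ix|^2\le100\nu|x|^2$ for all $x$. In that case $Z$ is $10B$-Lipschitz, by the Cauchy--Schwarz inequality.

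The set of orthonormal pairs has a $\delta/(30B)$-net of at most $C_1^m$ points, where $C_1=C_1(\delta)$. By Hoeffding's inequality, $Z\ge1-2\delta/3$ on this net outside an event of probability at most $C_1^m\exp(-2\nu\delta^2/(9B^2))$. This is less than $1/4$ when $\nu/m$ is large. The claim follows.

Fix maps of rank two satisfying \eqref{levi}, and define
\[
 \Psi(x)=\sum_{i=1}^\nu\log|\pi_ix|^2-(1-\delta)\nu\log|x|^2,
\]
with $\Psi=-\infty$ on the union of the kernels. Then
\begin{equation}\label{growth}
 \Psi(x)\le\delta\nu\log|x|^2+O(1),
\end{equation}
and $\Psi$ is continuous with values in $[-\infty,\infty)$. Away from the kernels,
\[
 \frac{\partial^2}{\partial t\,\partial\bar t}\Psi(x+ty)\Big|_{t=0}
 =\sum_{i=1}^\nu V(\pi_ix,\pi_iy)-(1-\delta)\nu\,\frac{|x|^2|y|^2-|\langle x,y\rangle|^2}{|x|^4}.
\]
The sign of this expression is unchanged when we add a multiple of $x$ to $y$, or rescale $x$ or $y$. So it is nonnegative by \eqref{levi}. The sub-mean value inequality is trivial where $\Psi=-\infty$. Hence $\Psi$ is plurisubharmonic on $\C^m$.

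Apply Lemma \ref{bombieri} to $2\Psi$, and let $F$ be the resulting entire function. Near a nonzero point of $\ker\pi_i$ we have $e^{-2\Psi(x)}\gg|\pi_ix|^{-4}$. This is not integrable, because $\ker\pi_i$ has real codimension four. Thus $F$ vanishes on every $\ker\pi_i$, and so does each homogeneous part of $F$. By \eqref{growth},
\[
 \int_{\C^m}|F(x)|^2(1+|x|^2)^{-2\delta\nu-3m}\,dx<\infty.
\]
Homogeneous parts of different degrees are orthogonal on spheres. Hence a nonzero homogeneous part has degree less than $2\delta\nu+2m$, which is at most $\e\nu$ if $\nu\ge4m/\e$. Multiplying by a power of a linear form, we obtain a nonzero form of degree $d=\lfloor\e\nu\rfloor$ which vanishes on all the kernels.

Finally, let $\mathcal G$ be the Grassmannian of subspaces of codimension two in $\C^m$. Let $\mathcal W\subset\mathcal G^\nu$ be the set of tuples on which some nonzero form of degree $d$ vanishes. It is the projection of a closed subvariety of the product of $\mathcal G^\nu$ with a projective space, so it is Zariski closed. The kernels of the $\pi_i$ are independent and uniformly distributed in $\mathcal G$, and we have shown that $\mathcal W$ has measure at least $1/2$. Since $\mathcal G^\nu$ is irreducible, $\mathcal W=\mathcal G^\nu$. \qed

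\section{Proof of Theorem \ref{height}: Curves ordered by height}\label{secheight}

Let $\Omega_p$ be the set of pairs $(A,B)\in\Z_p^2\setminus(p^4\Z_p\times p^6\Z_p)$ with $4A^3+27B^2\ne0$, equipped with normalized Haar measure. A point of $\Omega_p$ defines an elliptic curve over $\Q_p$. By Tate's algorithm, its reduction type and its local $L$-factor are locally constant on $\Omega_p$. By Hasse's bound, there are finitely many possible $L$-factors. Choose a point of each $\Omega_p$ independently, and let $\sum a(n)n^{-s}$ be the product of the local factors.

The integer pairs with $\max(4|A|^3,27B^2)\le H$ are equidistributed modulo any fixed integer. Those with $p^4\mid A$ and $p^6\mid B$ for some $p>Y$ have upper density $O(Y^{-9})$. It follows that the reduction types and $L$-factors of $E\in\E(H)$, at any fixed finite set of primes, converge in distribution to those of this model.

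The probability of bad reduction at $p$ is $O(1/p)$. By Birch's theorem \cite{Bi}, if $(A,B)$ is uniform among the nonsingular pairs modulo $p$, then the law of $a(p)/\sqrt p$ tends to the Sato--Tate measure as $p\to\infty$. This measure has no atoms, so $\kappa_p\to0$ and Lemma \ref{random} applies.

Let $\eta>0$. The sum of $1/p$ over the primes of bad reduction has finite expectation, whereas $\prod_p(p+2)/(p+1)$ diverges. So we can fix $Y$ such that, with probability at least $1-\eta$, the product $Q$ of the primes $p\le Y$ of good reduction satisfies $Q>1$ and $\nu/r\ge C$. There are finitely many possible values of $Q$. By Lemma \ref{random}, we can fix $X$ such that, with probability at least $1-\eta$, the sequence $a$ is $(Q,X)$-independent for all of them.

Both events depend on finitely many primes. Hence both hold for a proportion at least $1-2\eta-o(1)$ of the curves in $\E(H)$, and these curves have the required property. Since $\eta$ is arbitrary, the theorem follows. \qed

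\section{Proof of Theorem \ref{twists}: Quadratic twists}\label{sectwist}

Suppose that the conclusion fails for an infinite sequence of $D$. Let $N_0$ be the conductor of $E_0$, and let $p$ be the largest prime factor of $D$. Then $p\to\infty$, and we may assume that $p\nmid2N_0$. Let $\chi$ be the Legendre symbol modulo $p$, and let $\tilde f=\sum\tilde a(n)q^n$ be the newform of the twist of $E_0$ by $\chi(-1)D/p$. Its level $\tilde N$ is prime to $p$. The newform of $E_0^{(D)}$ is therefore $f=\tilde f_\chi$, of level $\tilde Np^2$.

By Hasse's bound and a diagonal argument, we may pass to a subsequence along which each $\tilde a(n)$ is eventually equal to a constant $b(n)$, and each prime eventually divides either every $D$ or no $D$. Let $\mathcal T$ be the set of primes of the first kind. Then $\sum_{\ell\in\mathcal T}1/\ell\le K$. So we can fix $Q$ with $\nu/r\ge C$, coprime to $6N_0$ and with no prime factor in $\mathcal T$. It is eventually coprime to the level of $f$.

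We shall need the following fact:
\begin{equation}\label{nonzero}
 \text{each reduced class modulo $Q$ contains infinitely many primes $\ell$ with $b(\ell)\ne0$.}
\end{equation}
The field $\Q(E_0[3])$ is unramified outside $3N_0$, so it is linearly disjoint from $\Q(e(1/Q))$. By Chebotarev's theorem, each reduced class contains a set of primes $\ell$ of positive density which split completely in $\Q(E_0[3])$. Infinitely many of these lie outside $\mathcal T$ and do not divide $6N_0$. For such $\ell$ we have $b(\ell)=\pm a_{E_0}(\ell)$ and $a_{E_0}(\ell)\equiv2\pmod3$. This proves \eqref{nonzero}.

For $j=(u,v,c)\in J$, put
\[
 G_j=\sum_{n\equiv c\ (\mathrm{mod}\ v)}\tilde a(n)q^{Qun/v}.
\]
By \eqref{hsum} applied to $\tilde f$, we have $G_j\in S_2(\Gamma_1(R))$ with $R=\tilde NQ^2$, and eventually $p\nmid2R$. The coefficient of $q^m$ in $G_j$ is eventually equal to $b_j(m)$, where $b_j(m)=b(n)$ if $m=Qun/v$ with $n\equiv c\pmod v$, and $b_j(m)=0$ otherwise.

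The series \eqref{hdef} attached to $f$ satisfy $h_j(Qz)=\chi(Qu/v)(G_j)_\chi(z)$. By assumption, $f$ is not $Q$-free. After changing the signs of some pairs of variables $(x_j,y_j)$, we obtain a nonzero covariant polynomial $P_D$ of degree at most $\nu$ with
\[
 P_D(G_\chi,\theta G_\chi)=0.
\]
Normalize the coefficient vector of $P_D$ to have length one, and pass to a subsequence on which $P_D\to P_\infty\ne0$.

Let $t_1,t_2,\dots$ be indeterminates, and put
\[
 W_j=\sum_{m\ge1}b_j(m)t_mq^m,\qquad W=(W_j)_{j\in J}.
\]
We claim that $P_\infty(W,\theta W)=0$. Fix an integer $X\ge0$. The coefficient of $q^X$ in $P_D(W,\theta W)$ is a polynomial $\Delta_D(t_1,\dots,t_X)$, which tends to the corresponding coefficient $\Delta_\infty$ of $P_\infty(W,\theta W)$. By \eqref{covariance}, Lemma \ref{twist} and the homogeneity of $P_D$, we eventually have
\[
 \Delta_D\big(\Kl(a),\Kl(4a),\dots,\Kl(X^2a)\big)=0
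\]
for every square $a\in\F_p^\times$, and thus for half of all $a$. By Lemma \ref{kloosterman}, for every $\eta>0$ the closed set where $|\Delta_\infty|\le\eta$ has product Sato--Tate measure at least $1/2$. Hence $\Delta_\infty$ vanishes on a set of positive Lebesgue measure, and so $\Delta_\infty=0$. This proves the claim.

Now let $P\in\C[x,y]$ be a nonzero polynomial of least degree with $P(W,\theta W)=0$. Define $A_j,B_j$ by \eqref{partials}, with $W$ in place of $h$. They are not all zero. Differentiating with respect to $t_m$ gives
\begin{equation}\label{linear}
 \sum_{j'\in J}b_{j'}(m)(A_{j'}+mB_{j'})=0\qquad(m\ge1).
\end{equation}
Among the indices with $(A_j,B_j)\ne(0,0)$, choose $j=(u,v,c)$ with $u$ minimal. Take $m=Qu\ell/v$, where $\ell>Q$ is a prime with $\ell\equiv c\pmod v$ and $b(\ell)\ne0$.

If $j'=(u',v',c')$ contributes to \eqref{linear}, then $u\ell/v=u'n/v'$ for some $n\equiv c'\pmod{v'}$. Both fractions are in lowest terms, so $v'=v$ and $u'n=u\ell$. Thus $u'\mid u$, and minimality gives $u'=u$, $n=\ell$ and $j'=j$. Therefore $A_j+mB_j=0$. By \eqref{nonzero} this holds for infinitely many $m$, so $A_j=B_j=0$. This contradiction proves the theorem. \qed

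\section{Proof of Corollary \ref{cor}}

We may assume $\e<1$. Fix $Q$ with $\nu/r\ge2C_0(\e/13)$. Consider multiplicative sequences which satisfy
\begin{equation}\label{recursion}
 a(p^{i+1})=a(p)a(p^i)-p\,a(p^{i-1})\qquad(i\ge1).
\end{equation}
Apply Lemma \ref{random} with $a(p)$ uniform in $\{1,\dots,p\}$. It shows that, for some $X\ge1$, at least one such sequence is $(Q,X)$-independent.

This independence says that a certain matrix has full rank, namely the matrix of coefficients modulo $q^X$ of the monomials of degree at most $\nu$ in $h,\theta h$. By \eqref{recursion}, the entries are polynomials in the $a(p)$ with $p<QX$. Hence some maximal minor is a nonzero polynomial $\Delta$ in these variables. If $N>QX$ is prime, then a newform of level $N$ is $Q$-free whenever $\Delta$ does not vanish at its Hecke eigenvalues.

By Serre's theorem \cite[Section 5]{Se}, as $N\to\infty$ through the primes, the vectors $(a(p))_{p<QX}$ of the $g(N)$ newforms of level $N$ become equidistributed for a product of measures which are absolutely continuous with respect to Lebesgue measure. The zero set of $\Delta$ is closed and has measure zero. So all but $o(N)$ of the newforms are $Q$-free, and the corollary follows from Theorem \ref{criterion}, \eqref{genus} and \eqref{SM}. \qed

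\begin{thebibliography}{99}

\bibitem{Bi} B. J. Birch, {\it How the number of points of an elliptic curve over a fixed prime field varies}. J. London Math. Soc. 43 (1968), 57--60.

\bibitem{Bo} E. Bombieri, {\it Algebraic values of meromorphic maps}. Invent. Math. 10 (1970), 267--287.

\bibitem{BCDT} C. Breuil, B. Conrad, F. Diamond, R. Taylor, {\it On the modularity of elliptic curves over $\Q$: wild $3$-adic exercises}. J. Amer. Math. Soc. 14 (2001), 843--939.

\bibitem{BM} W. D. Brownawell, D. W. Masser, {\it Vanishing sums in function fields}. Math. Proc. Cambridge Philos. Soc. 100 (1986), 427--434.

\bibitem{Br} F. Brunault, {\it On the ramification of modular parametrizations at the cusps}. J. Th\'eor. Nombres Bordeaux 28 (2016), 773--790.

\bibitem{BHB} H. M. Bui, D. R. Heath-Brown, {\it On simple zeros of the Riemann zeta-function}. Bull. Lond. Math. Soc. 45 (2013), 953--961.

\bibitem{Ch} H. Chen, {\it Computing the Mazur and Swinnerton-Dyer critical subgroup of elliptic curves}. Math. Comp. 85 (2016), 2499--2514.

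\bibitem{CGG} J. B. Conrey, A. Ghosh, S. M. Gonek, {\it Simple zeros of the Riemann zeta-function}. Proc. London Math. Soc. (3) 76 (1998), 497--522.

\bibitem{CS} A. Corbett, A. Saha, {\it On the order of vanishing of newforms at cusps}. Math. Res. Lett. 25 (2018), 1771--1804.

\bibitem{DR} L. Darondeau, E. Rousseau, {\it Quasi-positive orbifold cotangent bundles: pushing further an example by Junjiro Noguchi}. \'Epijournal G\'eom. Alg\'ebrique 8 (2024).

\bibitem{De} C. Delaunay, {\it Critical and ramification points of the modular parametrization of an elliptic curve}. J. Th\'eor. Nombres Bordeaux 17 (2005), 109--124.

\bibitem{DHST} M. Dumnicki, B. Harbourne, T. Szemberg, H. Tutaj-Gasi\'nska, {\it Linear subspaces, symbolic powers and Nagata type conjectures}. Adv. Math. 252 (2014), 471--491.

\bibitem{FGKM} \'E. Fouvry, S. Ganguly, E. Kowalski, Ph. Michel, {\it Gaussian distribution for the divisor function and Hecke eigenvalues in arithmetic progressions}. Comment. Math. Helv. 89 (2014), 979--1014.

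\bibitem{GS} A. Ghosh, P. Sarnak, {\it Real zeros of holomorphic Hecke cusp forms}. J. Eur. Math. Soc. 14 (2012), 465--487.

\bibitem{Ho} L. H\"ormander, {\it An introduction to complex analysis in several variables}. Third edition, North-Holland, Amsterdam, 1990.

\bibitem{Ku} N. Kupiec, {\it Actual and virtual dimension of codimension $2$ general linear subspaces in $\mathbb P^n$}. arXiv:2009.06937.

\bibitem{MS} B. Mazur, P. Swinnerton-Dyer, {\it Arithmetic of Weil curves}. Invent. Math. 25 (1974), 1--61.

\bibitem{Ru} Z. Rudnick, {\it On the asymptotic distribution of zeros of modular forms}. Int. Math. Res. Not. 2005, no. 34.

\bibitem{Se} J.-P. Serre, {\it R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}. J. Amer. Math. Soc. 10 (1997), 75--102.

\bibitem{Vo} J. F. Voloch, {\it Diagonal equations over function fields}. Bol. Soc. Brasil. Mat. 16 (1985), 29--39.

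\bibitem{Wa} M. Waldschmidt, {\it Propri\'et\'es arithm\'etiques de fonctions de plusieurs variables (II)}. S\'eminaire Pierre Lelong (Analyse) 1975/76, Lecture Notes in Math. 578, Springer, 1977, 108--135.

\bibitem{Wg} S. Wang, {\it Algorithms for modular parametrizations of elliptic curves over $\Q$}. arXiv:2509.14747.

\end{thebibliography}
\end{document}
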